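\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\LOCAL}{\textsf{LOCAL}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\out}{\operatorname{out}}

\title{A Short Proof of Sublogarithmic Distributed Coloring\\ with the Optimal Number of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k_\Delta$ be the largest integer $k$ with $(k+1)(k+2)\le\Delta$. Flin, Halld\'orsson, Jakob and Maus proved that, for large $\Delta$ and $c>\Delta-k_\Delta$, a $c$-colorable graph of maximum degree $\Delta$ can be $c$-colored in $\Ot(\log^4\log n)$ rounds of \LOCAL, and in $O(\log^*n)$ rounds if $\Delta\ge(\log n)^{50}$.

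We give a short proof of this theorem that does not use the structural reduction of Molloy and Reed. The algorithm consists of four one-shot random experiments, all handled by one lemma, and four calls to degree$+1$ list coloring. Its general running time is $\Ot(\log^3\log n)$.
\end{abstract}

\section{Introduction}

A graph of maximum degree $\Delta$ can be colored greedily with $\Delta+1$ colors. With fewer colors, a partial coloring may have no extension, and an algorithm has to plan for the vertices it colors last. This paper concerns how to do so when each vertex sees only a small part of the graph.

\paragraph{Distributed Graph Coloring.}
In the \LOCAL\ model \cite{Lin92}, the $n$-vertex input graph $G$ is also the communication network. Vertices have distinct $O(\log n)$-bit identifiers and private random bits, and they exchange messages of any size in synchronous rounds. Only rounds are counted.

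\paragraph{Coloring with Fewer Colors.}
Let $k_\Delta\approx\sqrt\Delta$ be the largest integer $k$ with $(k+1)(k+2)\le\Delta$. Molloy and Reed \cite{MR14} proved that, for large $\Delta$ and $c>\Delta-k_\Delta$, every obstruction to $c$-colorability is local. Bamas and Esperet \cite{BE19} turned their proof into a polylogarithmic-time distributed algorithm. They also showed that $c=\Delta-k_\Delta$ requires $\Omega(n/\Delta)$ rounds for infinitely many $\Delta$. Flin, Halld\'orsson, Jakob and Maus \cite{FHJM26} then reached sublogarithmic time.

\paragraph{Our Result.}
We reprove the main theorem of \cite{FHJM26}, with exponent $3$ in place of their $4$.

\begin{theorem}\label{thm:main}
Let $\Delta$ be sufficiently large and $c\ge\Delta-k_\Delta+1$. There is a randomized \LOCAL\ algorithm such that, on every graph $G$ of maximum degree $\Delta$, with high probability either a vertex outputs a subgraph of $G$ that is not $c$-colorable or the vertices output a proper $c$-coloring of $G$. It takes $\Ot(\log^3\log n)$ rounds, and $O(\log^*n)$ rounds if $\Delta\ge(\log n)^{50}$.
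\end{theorem}

\subsection{Further Background}

Both earlier algorithms start from a reduction of Molloy and Reed \cite[Lemma 12]{MR14}, which replaces $G$ by a highly structured graph. Bamas and Esperet color that graph by solving $O(\log^{13/12}\Delta)$ instances of the Lov\'asz Local Lemma (LLL). The algorithm of \cite{FHJM26} colors its five parts in turn, using iterated color trials, multi-color trials, degree splitting and color swaps. It solves six kinds of LLL instances by shattering. For large $\Delta$, it also follows the algorithm of \cite{HKNT22} step by step to check that an invariant survives.

More recently, Flin, Ghaffari, Halld\'orsson, Maus and Nolin \cite{FGHMN26} solved the general LLL in $\poly(\log\log n)$ rounds under a polynomial criterion. Combined with \cite{BE19}, this gives $\poly(\log\log n)$ rounds for polylogarithmic $\Delta$. That route still rests on the reduction and the iterative coloring of \cite{MR14}, and it gives neither the exponent $4$ nor the $O(\log^*n)$ bound. We do not use it.

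\subsection{The Simplifications and Their Sources}

Apart from concentration inequalities, the proof uses three general tools as black boxes: Reed's dense decomposition, degree$+1$ list coloring, and the deterministic LLL. Three changes make this possible.
\begin{enumerate}
\item \textbf{Balanced colorings of dense sets.} We color each dense set so that the sum of the squared class sizes is minimum. A short exchange argument then gives all the structure we need.
\item \textbf{Cliques first.} After one color trial, we color the cliques before the remaining sparse vertices and before the classes of highest degree. These can then be colored by an arbitrary list coloring algorithm. One reserved color repairs the resulting conflicts.
\item \textbf{One sampling lemma.} Each of our experiments tolerates adversarial resampling of a random $1\%$ of its variables. One shattering argument solves all such experiments.
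\end{enumerate}

Several ingredients are borrowed. Contracting the color classes of dense sets, joining the big neighbors of a clique, and bounding how much of a clique a color covers all come from \cite{MR14}; the last is called color coverage in \cite{FHJM26}. Both papers also repair cliques by exchanging colors. Slack generation is classical \cite{MR02,EPS15}. Coloring a clique by a matching in sampled lists is the palette sparsification method of Assadi, Chen and Khanna \cite{ACK19}. Splitting vertices and colors into buckets is used in \cite{HMN22}, among others. The sampling lemma is a variant of the fragility method of Ghaffari, Harris and Kuhn \cite{GHK18} and the resilience method of Davies \cite{Dav23}, with time slots as in \cite{Dav23,HMN22}.

\subsection{Organization of the Paper}
Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:prelim} gives the tools. Section~\ref{sec:top} builds the contracted graph and derives Theorem~\ref{thm:main} from three lemmas, which are proved in Sections~\ref{sec:slack}--\ref{sec:heavy}.

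\section{Technical Overview}\label{sec:overview}

The graph splits into sparse vertices and dense sets of about $\Delta$ vertices each. If a dense set is not $c$-colorable, it is our certificate. Otherwise we partition each dense set into $c$ independent classes and contract the classes, so that the set becomes a clique on $c$ nodes.

Contraction can raise degrees. With a balanced partition, however, every class has at most $0.91c$ neighbors outside its clique, except for at most one \emph{heavy} class per clique. A heavy class still has fewer than $c$ outside neighbors, because $c>\Delta-k_\Delta$. Moreover, almost all nodes in its clique are single vertices with fewer than $\sqrt c/10$ outside neighbors.

\paragraph{Coloring All but the Heavy Nodes.}
One random color trial gives every sparse vertex enough slack to be colored at any later time. In each clique, the few nodes with many outside neighbors are colored from random buckets of colors. Each color is then still usable on a constant fraction of the clique, so the other nodes can be matched to the remaining colors. The sparse vertices follow.

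\paragraph{Inserting the Heavy Nodes.}
Cliques with a heavy node have not used color $c$. The heavy node picks any color that is free outside its clique and held by a single vertex $y$ inside it. Then $y$ takes the color of a node $z$, chosen among at least $\sqrt c/2-1$ prepared helpers, and $z$ takes color $c$. The first two moves are list coloring problems. The third is safe because helpers in different cliques are non-adjacent.

\section{Preliminaries}\label{sec:prelim}

The vertices know $n$, $\Delta$ and $c$. We write $[c]=\{1,\dots,c\}$, and $\Ot(f)$ stands for $f\cdot\poly\log f$. High probability means $1-n^{-C}$ for any desired constant $C$. All inequalities are claimed only for $\Delta$ above an absolute constant. A procedure is \emph{fast} if it succeeds with high probability within the time bounds of Theorem~\ref{thm:main}.

\paragraph{Concentration.}
Let $Z$ be a sum of independent variables with values in $[0,M]$, and let $\mu=\mathbb E Z$. The Chernoff bound states that $\Pr[|Z-\mu|\ge t]\le2\exp(-t^2/(M(2\mu+t)))$. McDiarmid's inequality applies to a function of $m$ independent variables, each affecting it by at most $M$. It states that the function falls $t$ or more below its mean with probability at most $\exp(-2t^2/(mM^2))$.

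\subsection{Cited Tools}

\begin{theorem}[Dense decomposition \cite{Ree98,MR02}; distributed form in {\cite[Section 2]{BE19}}]\label{thm:dense}
For $d\le\Delta/100$, one can partition $V(G)$ in $O(1)$ rounds into a set $S$ and \emph{dense sets} such that:
\begin{enumerate}[label=(\roman*),nosep]
\item each dense set $X$ has $\Delta-8d\le|X|\le\Delta+4d$, and at most $8d\Delta$ edges leave it;
\item a vertex lies in $X$ if and only if it has at least $3\Delta/4$ neighbors in $X$;
\item the neighborhood of each $v\in S$ spans at most $\binom\Delta2-d\Delta$ edges.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 2 and Corollary 1]{HKNT22}}]\label{thm:list}
If each vertex has a list of more colors than its degree, a proper coloring from the lists can be computed with high probability in $O(\log^3\log n)$ rounds. If all degrees are at least $\log^7n$, then $O(\log^*n)$ rounds suffice.
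\end{theorem}

All our lists have at least $\ell=\lceil\Delta^{0.2}\rceil$ colors, and this makes list coloring fast. Indeed, join each vertex of degree below $\ell-1$ to enough vertices of a private virtual $\ell$-clique to raise its degree to $\ell-1$, and give the virtual vertices lists of new colors. The new graph has $\poly(n)$ vertices, and $\ell\ge\log^{10}n$ when $\Delta\ge(\log n)^{50}$.

\begin{theorem}[Deterministic LLL \cite{CPS17,GHK18,GG24}]\label{thm:lll}
Consider bad events on independent variables, each of probability at most $p$ and sharing variables with at most $D\ge2$ others, where $epD^2\le1/2$. Suppose that the components of the dependency graph have at most $N$ events. Then an assignment avoiding all events can be computed deterministically in $\Ot(\log^3N)\cdot O(\log^*n)$ rounds on that graph.
\end{theorem}

This is the $O(\log N)$-round algorithm of \cite{CPS17}, derandomized by \cite{GHK18} with the network decomposition of \cite{GG24}. The factor $\log^*n$ pays for shortening the identifiers \cite{Lin92}. For $N=\poly\log n$, the bound is $\Ot(\log^3\log n)$.

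\subsection{The Sampling Lemma}

A \emph{local experiment} consists of independent variables with finite ranges, held by the vertices of $G$, and of $\Delta^{O(1)}$ bad events per vertex. Each bad event depends only on variables held within distance $O(1)$ of its vertex.

\begin{definition}
In the \emph{doubled experiment}, each variable independently draws two independent samples with probability $1/100$, and one sample otherwise. An \emph{outcome} selects one sample of each variable. A statement holds \emph{possibly} if it holds in some outcome, and \emph{surely} if it holds in all. A bad event is \emph{negligible} if the probability that it possibly occurs is at most $q=\exp(-\Delta^{0.04})$.
\end{definition}

If a variable takes some value with probability $\pi$, then it possibly takes that value with probability at most $1.01\pi$, and surely takes it with probability at least $0.99\pi$. Note also that any bound of the form $\Delta^{O(1)}\exp(-\Omega(\Delta^{0.05}))$ is below $q$.

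\begin{lemma}[Sampling]\label{lem:sample}
If all bad events of a local experiment are negligible, there is a fast procedure that computes an assignment avoiding them.
\end{lemma}

\begin{proof}
Under ordinary sampling, each event has probability at most $q$. If $\Delta\ge(\log n)^{50}$, then $q\le\exp(-\log^2n)$, so one sample of the variables succeeds by a union bound. Assume now that $\Delta<(\log n)^{50}$. Let $\Gamma$ be the dependency graph and $D=\Delta^{O(1)}$ a bound on its degrees. A round on $\Gamma$ takes $O(1)$ rounds on $G$.

\emph{Pre-shattering.} Each variable $\xi$ draws a value $\sigma_\xi$ and a uniform slot $\tau_\xi\in[100]$. For the analysis, let $\sigma'_\xi$ be a second, independent value. For a bad event $E$ and $t\in[100]$, let $E_t$ be the event that $E$ occurs for some assignment that uses
\[
\sigma_\xi\ \text{ if }\tau_\xi<t,\qquad \sigma'_\xi\ \text{ if }\tau_\xi>t,\qquad\text{one of the two if }\tau_\xi=t .
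\]
For fixed $t$ this is the doubled experiment, so $\Pr[E_t]\le q$. Call $E$ \emph{dangerous} if $\Pr[\bigcup_tE_t\mid\sigma,\tau]>\sqrt q$. This depends only on the draws of the variables of $E$. By Markov's inequality, it has probability at most $100\sqrt q$.

Let $\rho(E)$ be the distance in $\Gamma$ from $E$ to the nearest dangerous event, capped at $100$. Fix $\xi$ to $\sigma_\xi$ if $\tau_\xi\le\rho(E)$ for every event $E$ that depends on $\xi$. Otherwise leave $\xi$ \emph{open}.

\emph{The remaining instance.} Condition on $\sigma$ and $\tau$, and give the open variables their values $\sigma'$. A dangerous event has only open variables, so it has probability at most $q$. For any other event $E$, put $t=\rho(E)\ge1$. The neighbors of $E$ have $\rho\ge t-1$. Hence the variables of $E$ with slot below $t$ are fixed, and those with slot above $t$ are open. So $E$ implies $E_t$ and has probability at most $\sqrt q$. In particular, events with no open variable are avoided. The other events, which we call \emph{live}, satisfy the criterion of Theorem~\ref{thm:lll}.

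\emph{Component sizes.} We use the standard count \cite{Bec91,BEPS16}. Each live event is within distance $100$ of a dangerous one. A given event has the latter property with probability at most $100D^{101}\sqrt q$, independently for events at pairwise distance at least $202$. From a connected set of more than $jD^{202}$ live events, we can greedily pick $j$ events at pairwise distance at least $202$ that form a connected set in $\Gamma^{202}$. There are at most $\poly(n)\cdot(4D^{203})^j$ such sets. Since $\sqrt q=\Delta^{-\omega(1)}$, for $j=\Theta(\log n)$ none of them is entirely live, with high probability. So the live components have $\poly\log n$ events, and Theorem~\ref{thm:lll} assigns the open variables.
\end{proof}

\section{Top-Level Algorithm and Proof of Theorem~\ref{thm:main}}\label{sec:top}

If $c>\Delta$, apply Theorem~\ref{thm:list} with all lists equal to $[\Delta+1]$. Otherwise $k=\Delta-c$ satisfies $0\le k<k_\Delta$. Then $(k+2)(k+3)\le c+k$, and so $(k+2)^2\le c$. With $h=\lfloor\sqrt c\rfloor$, we get
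\begin{equation}\label{eq:h}
c\le\Delta\le c+h-2\qquad\text{and}\qquad h^2\le c .
\end{equation}
This is all we use about $c$. We fix
\[
d=\Delta^{0.6},\qquad\beta=\Delta^{0.9},\qquad\gamma=8d\Delta^2/\beta^2=8\Delta^{0.8},\qquad Q=\{1,\dots,\lfloor c/100\rfloor\}.
\]

\subsection{Graph Decomposition}

Apply Theorem~\ref{thm:dense} with this $d$. Each dense set $X$ has diameter at most $2$, so its vertex of smallest identifier can learn $G[X]$. If $G[X]$ is not $c$-colorable, that vertex outputs it and the theorem holds. We assume from now on that this does not happen.

Partition each $X$ into $c$ independent sets, called \emph{classes}, so that the sum of their squared sizes is minimum. Classes may be empty. A class is a \emph{singleton} if it has one vertex, and \emph{heavy} if it has more than $0.9h$ vertices.

Let $F$ be the graph whose \emph{nodes} are the classes and the vertices of $S$. Two nodes are adjacent if an edge of $G$ joins them or if they are classes of the same dense set. So each dense set becomes a $c$-clique. From here on, \emph{clique} means one of these, and a clique is heavy if it contains a heavy node. A neighbor of a class is \emph{external} if it lies outside the clique of that class. A proper $c$-coloring of $F$ gives one of $G$, and $G$ simulates a round on $F$ in $O(1)$ rounds.

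\begin{lemma}[Structure]\label{lem:structure}
The graph $F$ has the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item At most $8d\Delta$ edges leave each clique. Each $v\in S$ has degree at most $\Delta$ and fewer than $3\Delta/4$ neighbors in each clique.
\item Each non-heavy class has at most $0.91c$ external neighbors.
\item A heavy clique $K$ has one heavy node and at least $c-5d$ singletons. Each singleton of $K$ has fewer than $h/10$ external neighbors. The heavy node has at most $c-h$ neighbors other than the singletons of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:dense}. For the rest we work in $G$. Let $I$ be a class of $X$ with $t$ vertices. Write $\out(\cdot)$ for the number of edges from a vertex or class to $V(G)\setminus X$. If $t\le3$, then $\out(I)\le3\Delta/4\le0.91c$. So let $t\ge4$. Minimality gives two facts.
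\begin{enumerate}[label=(\arabic*),nosep]
\item[(M1)] If $|J|\ge|J'|+2$ for classes $J,J'$ of $X$, every vertex of $J$ has a neighbor in $J'$. Otherwise, moving it to $J'$ lowers the sum of squares.
\item[(M2)] A singleton $\{v\}$ has a neighbor in every other class $J$. For $|J|\ge3$, it is adjacent to all of $J$ by (M1). If $|J|\le2$ and $v$ has no neighbor in $J$, move $v$ to $J$ and move a vertex of $I$ to the emptied class. The sum changes by $2|J|+2-2t<0$.
\end{enumerate}
By (M1), no class is empty. As $|X|\le c+5d$, there are at least $c-5d$ singletons, and the other classes contain at most $10d$ vertices in total. For a singleton $\{v\}$, counting neighbors and using \eqref{eq:h} gives
\begin{equation}\label{eq:key}
\out(v)+\sum_{J\ne\{v\}}\bigl(|N_G(v)\cap J|-1\bigr)\le\Delta-(c-1)\le h-1 .
\end{equation}
All terms are nonnegative by (M2), and a class $J$ with $|J|\ge3$ contributes $|J|-1$.

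Let $r$ be the number of classes other than $I$ with at least $t-1$ vertices. By \eqref{eq:key}, $r(t-2)\le h-t$. Hence $t\le h$ and $rt\le2h$. By (M1), each vertex of $I$ has neighbors in at least $c-1-r$ classes, so
\[
\out(I)\le t(h-1+r).
\]
If $t\le0.9h$, this is at most $0.9c+2h\le0.91c$, which proves (b).

Let $t>0.9h$. Then $r=0$. By \eqref{eq:key}, no other class is heavy and every singleton has $\out(v)\le h-t<h/10$. Let $r'$ be the number of non-singleton classes other than $I$. Any two vertices of $X$ have at least $3\Delta/2-|X|$ common neighbors in $X$, and at least $c/3$ of these are singletons. By \eqref{eq:key}, a singleton has two or more neighbors in at most $h-t$ classes other than $I$. Double counting gives $r'c/3\le c(h-t)$. Therefore
\[
\out(I)+r'\le t(h-1)+3(h-t)\le h(h-1)\le c-h.\qedhere
\]
\end{proof}

\subsection{Big Nodes and Color Coverage}

A non-heavy node outside a clique $K$ is \emph{big for $K$} if it has at least $\beta$ neighbors in $K$. Let $H$ be obtained from $F$ by deleting the heavy nodes and then adding an \emph{extra edge} between any two non-adjacent nodes that are big for a common clique. At most $8d\Delta/\beta$ nodes are big for a given clique, and a node is big for at most $\Delta/\beta$ cliques. So each node has at most $\gamma$ extra edges, and $H$ has maximum degree at most $2\Delta$. Adjacency refers to $F$ unless $H$ is named. For $v\in S$, let $N_v$ be the set of its non-heavy neighbors in $F$.

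In our first three experiments, non-heavy nodes \emph{request} colors, and a node can only receive a color it requested. The \emph{coverage} of a color $x$ at a clique $K$ is the number of nodes of $K$ with an external neighbor that requests $x$ and is not big for $K$. An experiment has \emph{low coverage} if this number is at most $c/100$ for all $K$ and $x$. The \emph{possible coverage} is defined in the same way from the possible requests.

\begin{lemma}[Coverage]\label{lem:cover}
Fix $K$ and $x$. Suppose that the nodes possibly request $x$ independently, each with probability $O(\Delta^{-0.8})$. Then the possible coverage of $x$ at $K$ exceeds $c/100$ with probability $\exp(-\Omega(\Delta^{0.1}))$.
\end{lemma}

\begin{proof}
Weight each non-heavy, non-big node outside $K$ by its number of neighbors in $K$. The weights are below $\beta$ and sum to at most $8d\Delta$. The possible coverage is at most the total weight of the nodes that possibly request $x$, whose mean is $O(\Delta^{0.8})$. Apply the Chernoff bound with $M=\beta$.
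\end{proof}

In each of those three experiments, we include the failures of low coverage among the bad events. They are negligible by Lemma~\ref{lem:cover}.

\subsection{Full Algorithm}

The algorithm has four steps, applied to $F$:
\begin{quote}
1.\ \textsf{GenerateSlack}\qquad 2.\ \textsf{ColorCliques}\qquad 3.\ List-color $S$\qquad 4.\ \textsf{ColorHeavy}
\end{quote}
A color is \emph{repeated} in a set if at least two nodes of the set have it.

\begin{lemma}[\textsf{GenerateSlack}]\label{lem:slack}
A fast procedure computes, from an experiment with low coverage, a proper partial coloring of $H$ with colors in $Q$. For every $v\in S$ with $|N_v|\ge c-h$, at least $2h$ colors are repeated in $N_v$.
\end{lemma}

\begin{lemma}[\textsf{ColorCliques}]\label{lem:cliques}
A fast procedure extends this coloring to all non-heavy classes, so that it is proper in $F$ and:
\begin{enumerate}[nosep]
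\item[$(*)$] in each heavy clique, no node has color $c$, and at most $c/100$ nodes have a neighbor of color~$c$.
\end{enumerate}
\end{lemma}

\begin{lemma}[\textsf{ColorHeavy}]\label{lem:heavy}
Given a proper $c$-coloring of the non-heavy nodes of $F$ that satisfies $(*)$, a fast procedure computes a proper $c$-coloring of $F$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemmas~\ref{lem:slack} and~\ref{lem:cliques}. Give each uncolored $v\in S$ the list of colors in $[c-1]$ that do not appear on $N_v$. The size of this list exceeds the number of uncolored nodes of $N_v$ by at least $c-1-|N_v|$ plus the number of colors repeated in $N_v$. If $|N_v|<c-h$, this excess is at least $h$. Otherwise it is at least $c-1-\Delta+2h\ge h$, by Lemma~\ref{lem:slack} and \eqref{eq:h}. So Theorem~\ref{thm:list} colors the rest of $S$.

This step does not use color $c$, so $(*)$ still holds, and Lemma~\ref{lem:heavy} completes the coloring. All steps are fast.
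\end{proof}

\begin{remark}
The certificate can be taken inside a closed neighborhood, as in \cite{MR14}. By Gallai's theorem \cite{Gal63}, a $j$-vertex-critical graph with connected complement has at least $2j-1$ vertices. Take a $(c+1)$-vertex-critical induced subgraph of $G[X]$. The components of its complement induce critical graphs whose chromatic numbers sum to $c+1$. If none is a single vertex, each has chromatic number $j\ge3$ and at least $5j/3$ vertices, contradicting $|X|<5c/3$. So one vertex of the subgraph is adjacent to all the others.
\end{remark}

\section{Slack Generation (Proof of Lemma~\ref{lem:slack})}\label{sec:slack}

We first check that sparse vertices stay sparse in $H$.

\begin{lemma}\label{lem:sparse}
If $v\in S$ and $|N_v|\ge c-h$, then $N_v$ contains $\Omega(d\Delta)$ pairs that are non-adjacent in $H$.
\end{lemma}

\begin{proof}
Write $N=N_v$. There are three cases.

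\emph{Some clique $K$ has $|N\cap K|\ge\beta$.} Since $|N\cap K|<3\Delta/4$, we have $|N\setminus K|\ge\Delta/5$. So at least $\beta(\Delta/5-\gamma)-8d\Delta\ge d\Delta$ pairs between $N\cap K$ and $N\setminus K$ are non-adjacent in $H$.

\emph{There is no such clique, and $N$ contains at least $d/4$ classes.} Each of these classes has at most $\beta+0.91c+\gamma$ $H$-neighbors in $N$. So it has at least $\Delta/20$ non-neighbors there, which gives $d\Delta/160$ pairs.

\emph{$N$ contains fewer than $d/4$ classes.} Then $N'=N\cap S$ has at least $\Delta-d/2$ vertices. By Theorem~\ref{thm:dense}(iii), it contains at least $\binom{|N'|}2-\binom\Delta2+d\Delta\ge d\Delta/2$ non-edges of $G$. A vertex $u\in N'$ with an extra edge is big for some clique, so it has at most $\Delta-\beta$ $G$-neighbors in $S$. It therefore has at least $\beta-d\ge2\gamma$ non-neighbors in $G[N']$. Thus every vertex of $N'$ keeps at least half of its non-neighbors in $H$, and $d\Delta/4$ pairs remain.
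\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slack}]
Each node of $H$ draws a uniform color from $[c]$ and requests it if it lies in $Q$. The node receives the requested color if no $H$-neighbor drew the same one. Lemma~\ref{lem:cover} applies. By Lemma~\ref{lem:sample}, it remains to show, for each $v\in S$ with $|N_v|\ge c-h$, that having fewer than $2h$ repeated colors in $N_v$ is negligible. We work in the doubled experiment.

First expose the samples of $N_v$. Call $x\in Q$ \emph{promising} if exactly two nodes of $N_v$ have $x$ among their samples, they are non-adjacent in $H$, and each has only one sample. By Lemma~\ref{lem:sparse}, the expected number of promising colors is at least
\[
|Q|\cdot\Omega(d\Delta)\cdot(0.99/c)^2\,(1-2/c)^{\Delta}=\Omega(d).
\]
Changing the samples of one node changes this number by at most $4$. By McDiarmid's inequality, there are $\Omega(d)$ promising colors except with probability $\exp(-\Omega(d^2/\Delta))=\exp(-\Omega(\Delta^{0.2}))$.

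Next expose how many samples each node outside $N_v$ has. A promising color $x$ is surely repeated in $N_v$ if it differs from all samples at the $H$-neighbors of its two nodes outside $N_v$. There are at most $8\Delta$ such samples. Go through the promising colors in order, each time revealing which samples outside $N_v$ equal the current color. At every point, the unrevealed samples are independent and uniform on at least $c-|Q|\ge c/2$ colors. So each promising color is surely repeated with conditional probability at least $(1-2/c)^{8\Delta}=\Omega(1)$.

The number of surely repeated colors therefore dominates a binomial variable of mean $\Omega(d)$. Since $h=o(d)$, it is at least $2h$ except with probability $\exp(-\Omega(d))$.
\end{proof}

\section{Coloring Cliques (Proof of Lemma~\ref{lem:cliques})}\label{sec:cliques}

Call a non-heavy class \emph{wide} if it has at least $\beta$ external neighbors. A clique has at most $8d\Delta/\beta=o(c)$ wide nodes. A class that is not wide is not big for any clique.

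\subsection{Step 1: Buckets for the Wide Nodes}

Let $b=\lceil\Delta^{0.2}\rceil$. Fix $m$ disjoint \emph{buckets} of $b$ colors each in $[c-1]\setminus Q$, with $mb\ge0.98c$. Each uncolored wide node chooses a uniform bucket and requests all its colors. Since $1/m=O(\Delta^{-0.8})$, Lemma~\ref{lem:cover} applies.

For each wide node $u$ and each bucket, we add the bad event that at least $b$ of the $H$-neighbors of $u$ choose that bucket. The node $u$ has at most $0.91c+o(c)+\gamma\le0.92c$ wide $H$-neighbors. So the expected number that possibly choose the bucket is at most $1.01\cdot0.92c/m\le0.95b$. By the Chernoff bound, the event possibly occurs with probability $\exp(-\Omega(b))$, so it is negligible.

Apply Lemma~\ref{lem:sample}. Then apply Theorem~\ref{thm:list}, with the buckets as lists, to the edges of $H$ whose ends chose the same bucket. All wide nodes are now colored. The coloring is proper in $H$, and color $c$ is unused.

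\subsection{Step 2: Matching the Other Nodes}

For a clique $K$, let $U$ be its set of uncolored non-heavy nodes. Let $P$ be the set of colors not used in $K$, with color $c$ removed if $K$ is heavy. As $K$ has exactly $c$ nodes, $|U|=|P|$. Call this number $a$. Then $a\ge c-|Q|-o(c)\ge0.98c$.

In every clique, each $u\in U$ requests each $x\in P$ independently with probability $p=\Delta^{-0.95}$. The variables are these individual choices, and Lemma~\ref{lem:cover} applies. A pair $(u,x)$ is \emph{usable} if $u$ requests $x$ and no external neighbor of $u$ has or requests $x$. The bad event of $K$ is that the usable pairs contain no perfect matching between $U$ and $P$.

\begin{lemma}\label{lem:hall}
The bad event of $K$ is negligible.
\end{lemma}

\begin{proof}
In the doubled experiment, call $(u,x)\in U\times P$ \emph{free} if no external neighbor of $u$ has $x$ or possibly requests $x$. This depends only on the samples outside $K$. Except with probability $\exp(-\Omega(\Delta^{0.1}))$, the following two statements hold.

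\emph{(i) Each $u\in U$ is free with all but $0.01c$ colors of $P$.} The node $u$ has fewer than $\beta$ external neighbors. They have fewer than $\beta$ colors, and they make at most $1.01\beta cp=o(c)$ possible requests in expectation. Apply the Chernoff bound.

\emph{(ii) Each $x\in P$ is free with at least $0.04c$ nodes of $U$.} The nodes big for $K$ are pairwise adjacent in $H$, so at most one of them has color $x$. By Lemma~\ref{lem:structure}(a,b), it has at most $0.91c$ neighbors in $K$. The other nodes of color $x$ are adjacent to at most $0.02c$ nodes of $K$, because the two earlier experiments had low coverage. Big nodes make no requests in this step, so by Lemma~\ref{lem:cover} the possible requests exclude at most $0.01c$ more. This leaves $a-0.94c\ge0.04c$ nodes.

Fix samples outside $K$ that satisfy (i) and (ii). Each free pair is surely requested with probability at least $0.99p$, independently, and it is then surely usable. Suppose that these pairs contain no perfect matching. By Hall's theorem, there are $A\subseteq U$ and $B\subseteq P$ with $|A|+|B|=a+1$ such that no free pair in $A\times B$ is surely requested.

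Let $s=\min(|A|,|B|)\ge1$. If $|B|\ge0.02c$, then by (i) each node of $A$ is free with at least $0.01c$ colors of $B$. Otherwise $|U\setminus A|=|B|-1<0.02c$, and by (ii) each color of $B$ is free with at least $0.02c$ nodes of $A$. In both cases $A\times B$ contains at least $cs/100$ free pairs. For a given $s$, there are at most $2\binom as\binom a{s-1}\le c^{2s}$ choices of $(A,B)$. So the probability of failure is at most
\[
\sum_{s\ge1}c^{2s}\exp(-0.99\,p\,cs/100)=\exp(-\Omega(\Delta^{0.05})).\qedhere
\]
\end{proof}

Apply Lemma~\ref{lem:sample}, and color each clique according to a perfect matching of usable pairs. The coloring is proper in $F$, and no heavy clique uses color $c$. Every node of color $c$ requested it in this step and is not big for any clique. So low coverage gives the rest of $(*)$. This proves Lemma~\ref{lem:cliques}.

\section{Coloring the Heavy Nodes (Proof of Lemma~\ref{lem:heavy})}\label{sec:heavy}

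In this section, $K$ ranges over the heavy cliques. By $(*)$, the $c-1$ non-heavy nodes of $K$ use each color of $[c-1]$ exactly once.

\subsection{Step 1: Choosing Helpers}

Each singleton of each heavy clique is \emph{marked} independently with probability $1/h$. Let $W_K$ be the set of marked singletons of $K$ that have no marked external neighbor and no neighbor of color $c$. We claim that the event $|W_K|<h/2$ is negligible.

Weight each singleton of another heavy clique by the number of singletons of $K$ adjacent to it. By Lemma~\ref{lem:structure}(c), the weights are below $h/10$ and sum to at most $ch/10$. So the total weight of the possibly marked nodes has mean at most $0.101c$. By the Chernoff bound, it is at most $c/5$ except with probability $\exp(-\Omega(h))$.

In that case, at least $c-5d-c/5-c/100\ge3c/4$ singletons of $K$ have neither a possibly marked external neighbor nor a neighbor of color $c$. This set is determined by the samples outside $K$. In expectation, at least $0.99\cdot(3c/4)/h\ge0.74h$ of its nodes are surely marked. At least $h/2$ are, except with probability $\exp(-\Omega(h))$, and these surely lie in $W_K$. This proves the claim.

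By Lemma~\ref{lem:sample}, we obtain sets $W_K$ with $|W_K|\ge h/2$. No edge joins two different sets $W_K$.

\subsection{Step 2: Three Moves}

Each move is performed in all heavy cliques at once.

\begin{enumerate}
\item \emph{Color the heavy nodes from $[c-1]$, ignoring their edges to the singletons of their own cliques.} By Lemma~\ref{lem:structure}(c), a heavy node has at most $c-h$ other neighbors. Its list of available colors thus exceeds its number of uncolored neighbors by at least $h-1$, and Theorem~\ref{thm:list} applies. The heavy node of $K$ now shares its color with exactly one neighbor, a singleton $y_K\in K$. Uncolor $y_K$. The coloring is proper, and only the nodes $y_K$ are uncolored.

\item \emph{Give $y_K$ the color of a helper.} Its list consists of the colors on $W_K\setminus\{y_K\}$ that do not appear on its external neighbors. It has fewer than $h/10$ external neighbors, so the list exceeds its number of uncolored neighbors by at least $0.4h-1$. Apply Theorem~\ref{thm:list} to the graph induced by the nodes $y_K$. The only monochromatic edges are now the edges $y_Kz_K$, where $z_K\in W_K$ is the helper whose color $y_K$ took.

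\item \emph{Recolor each $z_K$ with color $c$.} No neighbor of $z_K$ had color $c$ when $W_K$ was chosen, and the first two moves did not assign it. The nodes $z_K$ are pairwise non-adjacent.
\end{enumerate}

All nodes of $F$ are now properly colored from $[c]$. This proves Lemma~\ref{lem:heavy} and completes the proof of Theorem~\ref{thm:main}.

\end{document}
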